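\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Small Cohen--Macaulay modules]{On small Cohen--Macaulay modules over
$F$-injective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
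We prove Hochster's small Cohen--Macaulay conjecture for two classes of
rings of characteristic $p$ and arbitrary dimension. The first consists of
the normal $F$-injective graded domains of complexity at most three, and
includes all four-dimensional ones. The second consists of the deformations
of generalized Cohen--Macaulay $F$-injective rings. We also determine when
the non-free part of the Frobenius push-forward of an $F$-pure domain is
Cohen--Macaulay. We do not settle the conjecture for all $F$-pure rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\m)$ be an $n$-dimensional complete local ring. A {\em small
Cohen--Macaulay module} over $R$ is a finitely generated module $M\ne 0$
such that
$$
H^i_\m(M)=0\quad\text{for every } i<n.
$$
We use the same term for graded modules over a positively graded algebra,
with $\m$ the irrelevant ideal. Hochster conjectured that every complete
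local domain has such a module. This is now known to be false for a
three-dimensional normal domain containing $\mathbb C$ (see \cite{openai}
and the survey \cite{anghel}). So it is natural to ask which singularities
do have one, and in particular whether all $F$-pure singularities do.

In characteristic $p>0$, an argument of Hartshorne and Peskine--Szpiro gives
a small Cohen--Macaulay module over any positively graded domain over a
perfect field which is Cohen--Macaulay away from the vertex (see
\cite{hochster}). It covers the graded case in dimension three.
Schoutens \cite{schoutens} proved the conjecture for three-dimensional
weakly $F$-split rings. Both arguments rest on the fact that the lower local
cohomology has finite length. A normal ring of dimension at least four need
not have this property. Shimomoto and Tavanfar \cite{st} treated
quasi-Gorenstein deformations of three-dimensional quasi-Gorenstein Buchsbaum
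rings with $I$-invariant one. See also \cite{xie} for related cases.

In this paper, we allow the non-Cohen--Macaulay locus to have arbitrary
dimension. Recall that an $n$-dimensional $\mathbb Z^r$-graded domain whose
degrees generate $\mathbb Z^r$ is said to have {\em complexity} $n-r$.

\begin{thm}[see Theorem \ref{graded}]\label{A}
Let $R$ be a finitely generated positively $\mathbb Z^r$-graded normal
domain over an algebraically closed field of characteristic $p>0$. If $R$ is
$F$-injective and has complexity at most three, then $R$ has a graded small
Cohen--Macaulay module.
\end{thm}

In particular, the conjecture holds for four-dimensional normal graded
$F$-pure domains over such a field. In fact, $F$-injectivity is needed only
at the points where the torus has finite stabilizer. Hence the conjecture
holds for the cone over any normal $F$-injective projective threefold, with
any polarization (Corollary \ref{threefold}).

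The second result requires no grading and no Gorenstein hypothesis.

\begin{thm}[see Theorem \ref{deform}]\label{B}
Let $R$ be a complete local ring of characteristic $p>0$ with perfect
residue field. Assume that there is a regular sequence $x_1,\dots,x_d$ such
that $R/(x_1,\dots,x_d)$ is $F$-injective and generalized Cohen--Macaulay.
Then $R$ has a small Cohen--Macaulay module.
\end{thm}

It applies, for example, to every deformation of a three-dimensional normal
$F$-injective singularity over a smooth base.

In both proofs, we construct a map from a free module to a direct summand of
$F_*R$ which is bijective on the lower local cohomology and injective on the
top local cohomology. Its cokernel is then Cohen--Macaulay. For $F$-pure
domains, we determine exactly when the free summand of $F_*R$ has this
property (Theorem \ref{criterion}).

These results are only a partial answer to the question above. We do not
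prove that every $F$-pure complete local domain has a small Cohen--Macaulay
module, even in dimension four (see Remark \ref{open}).

The paper is organized as follows. Section \ref{sec2} collects the facts
about local cohomology that we need. Section \ref{sec3} treats graded rings
and contains the proof of Theorem \ref{A}. In Section \ref{sec4}, we prove
Theorem \ref{B}. In Section \ref{sec5}, we study the non-free part of $F_*R$.

\begin{notation}
All rings are Noetherian and of characteristic $p>0$. We write $F^e_*M$ for
the restriction of scalars of $M$ along the $e$-th Frobenius map. A local
ring $(R,\m)$ is {\em $F$-injective} if the Frobenius acts injectively on
every $H^i_\m(R)$. It is {\em generalized Cohen--Macaulay} if $H^i_\m(R)$ has
finite length for every $i<\dim R$. A ring or a scheme is $F$-injective if
all its local rings are. $F$-pure rings are $F$-injective, and $F$-injective
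rings are reduced. For these facts, and for the behavior of $F$-injectivity
under localization and smooth maps, see \cite{dm}.

A finitely generated module $M$ is {\em maximal Cohen--Macaulay at} $\p$ if
$H^i_\p(M_\p)=0$ for every $i<\dim R_\p$.
\end{notation}

\section{Preliminaries}\label{sec2}

\subsection{Cohen--Macaulay cokernels}

We begin with two elementary lemmas.

\begin{lem}\label{coker}
Let $(R,\m)$ be an $n$-dimensional local ring and let $u:M_1\to M_2$ be an
injective map of $R$-modules. Assume that $H^i_\m(u)$ is bijective for $i<n$
and injective for $i=n$. Then $H^i_\m(\Coker u)=0$ for every $i<n$.
\end{lem}

\begin{proof}
This follows from the long exact sequence of local cohomology.
\end{proof}

\begin{lem}\label{lift}
Let $(B,\n)$ be a local ring and let $u:M_1\to M_2$ be a map of finitely
generated $B$-modules. Let $t_1,\dots,t_d\in\n$ be an $M_2$-regular
sequence. Assume that $u$ is injective modulo $(t_1,\dots,t_d)$. Then $u$ is
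injective, and $t_j$ is a nonzerodivisor on
$\Coker u/(t_1,\dots,t_{j-1})\Coker u$ for every $j$.
\end{lem}

\begin{proof}
By induction, it is enough to treat a single element $t$. Suppose that
$u(a)=tb$. By the assumption, $a=ta'$ for some $a'\in M_1$. Since $t$ is
$M_2$-regular, we have $b=u(a')$. Thus $t$ is a nonzerodivisor on
$\Coker u$. The case $b=0$ shows that $\ker u=t\ker u$. So $\ker u=0$ by
Nakayama's lemma.
\end{proof}

The next lemma is the case of an isolated non-Cohen--Macaulay point. It is
not new: the comparison of lengths in its proof is the idea used by
Schoutens in \cite{schoutens}.

\begin{lem}\label{isolated}
Let $(S,\n)$ be a complete local ring of positive dimension with perfect
residue field. If $S$ is $F$-injective and generalized Cohen--Macaulay, then
$F_*S/S$ is a small Cohen--Macaulay module.
\end{lem}

\begin{proof}
The ring $S$ is $F$-finite and reduced. Since the residue field is perfect,
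$F_*$ preserves lengths. So the injective map
$$
H^i_\n(S)\to H^i_\n(F_*S)=F_*H^i_\n(S)
$$
is bijective for $i<\dim S$, and Lemma \ref{coker} applies. If the Frobenius
of $S$ were surjective, then we would have $\n\subset\n^p$ and hence $\n=0$.
Thus $F_*S/S\ne 0$.
\end{proof}

\subsection{Deficiency modules}\label{deficiency}

Let $(R,\m)$ be an $n$-dimensional $F$-finite local ring. It has a normalized
dualizing complex $\omega^\bullet$ by \cite[Remark 13.6]{gabber}. For a
finitely generated module $M$, we put
$$
K^i(M)=H^{-i}R\Hom(M,\omega^\bullet).
$$
The Matlis dual of $K^i(M)$ is $H^i_\m(M)$. If $R$ is a domain, then its
non-Cohen--Macaulay locus is $\bigcup_{i<n}\Supp K^i(R)$. Duality for the
finite map $F^e$ gives an $F^e_*R$-linear isomorphism
\begin{equation}\label{duality}
K^i(F^e_*M)\simeq F^e_*K^i(M).
\end{equation}

For a prime $\q$ with residue field $\kappa(\q)$, we put
$b(\q)=[\kappa(\q):\kappa(\q)^p]$. By \cite[Proposition 2.3]{kunz2},
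\begin{equation}\label{kunz}
b(\q)=p^{\dim (R/\q)_{\q'}}\,b(\q')\quad\text{for }\q\subset\q'.
\end{equation}
For a finitely generated module $K$, let $\ell_\q(K)$ be the length of
$H^0_\q(K_\q)$. It is nonzero exactly when $\q$ is an associated prime of
$K$. Since $F_*\kappa(\q)$ has length $b(\q)$, we have
\begin{equation}\label{length}
\ell_\q(F_*K)=b(\q)\,\ell_\q(K).
\end{equation}

\section{Graded rings of complexity three}\label{sec3}

In this section, $k$ is an algebraically closed field of characteristic $p$.

\begin{say}\label{setup}
Let $R=\bigoplus_{\chi\in\mathbb Z^r}R_\chi$ be a finitely generated graded
$k$-domain of dimension $n$, whose degrees generate $\mathbb Z^r$, with
$r\geq 1$. We assume that the grading is {\em positive}. This means that
$R_0=k$ and that some linear form is positive on all the nonzero degrees of
$R$. Let $\m$ be the irrelevant ideal.

We fix homogeneous generators $y_1,\dots,y_N\in\m$ of the algebra $R$. For a
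prime $\p$, let $\Lambda_\p\subset\mathbb Z^r$ be the subgroup generated by
the degrees of the homogeneous elements outside $\p$. It is generated by the
degrees of those $y_j$ which are not in $\p$. Therefore, only finitely many
subgroups occur, and
$$
X^\circ=\{\p\in\Spec R\mid \Lambda_\p\text{ has rank }r\}
$$
is open. This is the locus where $\mathbb G_m^r$ acts with finite stabilizers.
\end{say}

\begin{thm}\label{graded}
In the setting of {\em\ref{setup}}, assume that $X^\circ$ is $F$-injective
and that its non-Cohen--Macaulay locus has dimension at most $r$. Then $R$
has a graded small Cohen--Macaulay module.
\end{thm}

If $R$ is normal, then its non-Cohen--Macaulay locus has dimension at most
$n-3$. So Theorem \ref{graded} implies Theorem \ref{A}.

We first construct a module which is Cohen--Macaulay on $X^\circ$.

\begin{prop}\label{orbits}
Under the assumptions of {\em Theorem \ref{graded}}, suppose further that
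$[\mathbb Z^r:\Lambda_\p]$ is prime to $p$ for every $\p\in X^\circ$. Then
there is a finitely generated graded module $M$ of positive rank which is
maximal Cohen--Macaulay at every homogeneous prime $\p\in X^\circ$.
\end{prop}

\begin{proof}
A homogeneous prime $\p\in X^\circ$ satisfies $\dim R/\p\geq r$, because
nonzero homogeneous elements of $R/\p$ with linearly independent degrees are
algebraically independent. If $n=r$, then the only such prime is $0$, and we
can take $M=R$. So we assume that $n>r$.

\begin{step}
We put
$$
V=\bigoplus_{\chi\in\mathbb Z^r}R_{p\chi}\subset F_*R,
$$
with $R_{p\chi}$ placed in degree $\chi$. The Frobenius gives an injective
graded map $u:R\to V$. Let $M=\Coker u$.

The module $F_*R$ has rank $p^n$. It is the direct sum of $p^r$ submodules
indexed by $\mathbb Z^r/p\mathbb Z^r$, and $V$ is one of them. After we invert
all the nonzero homogeneous elements, there is a unit in each degree. So these
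summands have the same rank. Thus $M$ has rank $p^{n-r}-1>0$.

Let $\p\in X^\circ$ be a homogeneous prime of height $h$. The Frobenius of
$R_\p$ factors through $u_\p$. Hence $H^i_\p(u_\p)$ is injective for every
$i$. By Lemma \ref{coker}, it remains to show that it is surjective for $i<h$.
If $R_\p$ is Cohen--Macaulay, then this is clear, since $V_\p$ is a direct
summand of $F_*R_\p$.
\end{step}

\begin{step}
We assume that $R_\p$ is not Cohen--Macaulay. By the dimension hypothesis,
$\dim R/\p=r$ and $\p$ is a generic point of the non-Cohen--Macaulay locus.
Hence the domain $R_\p$ is generalized Cohen--Macaulay.

Let $R_{(\p)}$ be the localization of $R$ at the homogeneous elements outside
$\p$. Every nonzero homogeneous element of $R_{(\p)}/\p R_{(\p)}$ is a unit.
The part of degree zero of this ring is a field of transcendence degree
$\dim R/\p-r=0$ over $k$, so it equals $k$. Therefore,
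$$
R_{(\p)}/\p R_{(\p)}\simeq k[\Lambda_\p].
$$

We fix $i<h$ and put $H=H^i_\p(R_{(\p)})$. It is the union of the graded
submodules $(0:_H\p^j)$. Their successive quotients are graded
$k[\Lambda_\p]$-modules, and hence direct sums of shifts of $k[\Lambda_\p]$.
Each of these summands contributes one to the length of
$H_\p=H^i_\p(R_\p)$, which is finite. So $H$ has a finite graded filtration
whose factors are shifts of $k[\Lambda_\p]$. This has two consequences.
\begin{itemize}
\item[(a)] The map $H\to H^i_\p(R_\p)$ is injective.
\item[(b)] The dimension of $H_\chi$ over $k$ is finite and depends only on
the class of $\chi$ in $\mathbb Z^r/\Lambda_\p$.
\end{itemize}
\end{step}

\begin{step}
By (a) and the $F$-injectivity of $R_\p$, the Frobenius gives injective
$p$-linear maps
$$
F:H_\chi\to H_{p\chi}.
$$
Since $k$ is perfect, $\dim_kH_\chi\leq\dim_kH_{p\chi}$. Multiplication by $p$
permutes the finite group $\mathbb Z^r/\Lambda_\p$. Summing over this group
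and using (b), we see that all these inequalities are equalities. So each
$F:H_\chi\to H_{p\chi}$ is bijective.

The \v Cech complex on homogeneous generators of $\p$ shows that
$$
H^i_\p(V\otimes_RR_{(\p)})=\bigoplus_{\chi}H_{p\chi}
$$
and that $u$ induces the direct sum of the above maps. By localizing at $\p$,
we find that $H^i_\p(u_\p)$ is bijective.
\end{step}
This completes the proof.
\end{proof}

The next lemma takes care of the points with infinite stabilizer. It is the
argument of Hartshorne and Peskine--Szpiro (see \cite{hochster}), written for
a $\mathbb Z^r$-grading.

\begin{lem}\label{coset}
In the setting of {\em\ref{setup}}, let $M$ be a finitely generated graded
module of positive rank which is maximal Cohen--Macaulay at every homogeneous
prime $\p\in X^\circ$. Then, for $e\gg0$, some direct summand of $F^e_*M$ is a
graded small Cohen--Macaulay module.
\end{lem}

\begin{proof}
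We write $R$ as a quotient of the graded polynomial ring
$A=k[Y_1,\dots,Y_N]$. For $i<n$, we put $E^i=\Ext_A^{N-i}(M,A)$. By the
Auslander--Buchsbaum formula, $E^i_\p=0$ for every homogeneous
$\p\in X^\circ$. So $E^i$ has a finite graded filtration whose factors are
shifts of rings $R/\q$, where $\q$ is a homogeneous prime such that
$\Lambda_\q$ has rank less than $r$. By graded local duality, all the degrees
of $\bigoplus_{i<n}H^i_\m(M)$ lie in a finite union
$$
\Sigma=\bigcup_{j=1}^s(\chi_j+\Lambda_j),
\qquad\operatorname{rank}\Lambda_j\leq r-1.
$$
We take $q=p^e>s$. The image of $\Sigma$ in $(\mathbb Z/q)^r$ has at most
$sq^{r-1}<q^r$ elements. Hence there is $\chi$ such that $\chi+q\mathbb Z^r$
does not meet $\Sigma$. We put
$$
M'=\bigoplus_{\mu\in\mathbb Z^r}M_{\chi+q\mu}.
$$
This is a direct summand of $F^e_*M$, graded by $\mu$. For every $i<n$, the
\v Cech complex gives
$$
H^i_\m(M')=\bigoplus_\mu H^i_\m(M)_{\chi+q\mu}=0.
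$$
Finally, $M$ contains a shift of $R$, since it has positive rank. The degrees
of $R$ form a monoid which generates $\mathbb Z^r$ as a group, so this monoid
maps onto $(\mathbb Z/q)^r$. Thus $M'\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
We choose a power $q$ of $p$ which kills the $p$-primary part of
$\mathbb Z^r/\Lambda_\p$ for every $\p\in X^\circ$. We consider the subring
$$
R'=\bigoplus_{\chi\in q\mathbb Z^r}R_\chi,
$$
graded by the lattice $q\mathbb Z^r$. It satisfies the conditions of
\ref{setup}. Since $R^q\subset R'$, the map $\Spec R\to\Spec R'$ is a finite
homeomorphism. We write $\p'=\p\cap R'$.

We claim that $\Lambda_{\p'}=\Lambda_\p\cap q\mathbb Z^r$. Any element of the
right hand side has the form $\sigma-\tau$, where $\sigma$ and $\tau$ are
degrees of homogeneous elements outside $\p$. It is then the difference of
$\sigma+(q-1)\tau$ and $q\tau$, which are degrees of homogeneous elements of
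$R'$ outside $\p'$. The other inclusion is clear.

By the claim, $\Lambda_{\p'}$ has rank $r$ if and only if $\p\in X^\circ$.
In that case, the group
$$
q\mathbb Z^r/\Lambda_{\p'}\simeq q(\mathbb Z^r/\Lambda_\p)
$$
has order prime to $p$. Moreover, $R'$ is a direct summand of $R$. So there
are inclusions $H^i_{\p'}(R'_{\p'})\subset H^i_\p(R_\p)$ compatible with the
Frobenius. Hence $R'_{\p'}$ is $F$-injective, or Cohen--Macaulay, whenever
$R_\p$ is.

We can therefore apply Proposition \ref{orbits} and Lemma \ref{coset} to $R'$.
They give a graded small Cohen--Macaulay $R'$-module. We regard it as an
$R$-module through the finite map $R\to R'$, $a\mapsto a^q$. This does not
change its depth.
\end{proof}

\begin{cor}\label{threefold}
Let $Y$ be a normal $F$-injective projective variety of positive dimension
over $k$ with only finitely many non-Cohen--Macaulay points. The last
condition is automatic if $\dim Y=3$. Then, for every ample line bundle $L$,
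the ring $\bigoplus_{j\geq0}H^0(Y,L^{j})$ has a graded small Cohen--Macaulay
module.
\end{cor}

\begin{proof}
Here $r=1$, and $X^\circ$ is a $\mathbb G_m$-torsor over $Y$. So $X^\circ$ is
$F$-injective and its non-Cohen--Macaulay locus has dimension at most one.
We apply Theorem \ref{graded}.
\end{proof}

\section{Deformations of $F$-injective singularities}\label{sec4}

A small Cohen--Macaulay module over a special fiber need not extend to the
total space. The module of Lemma \ref{isolated} does extend, because the
Frobenius of the fiber extends to the relative Frobenius.

\begin{thm}\label{deform}
Let $(R,\m)$ be a complete local ring with perfect residue field. Let
$x_1,\dots,x_d\in\m$ be a regular sequence such that $S=R/(x_1,\dots,x_d)$ is
$F$-injective, generalized Cohen--Macaulay, and of positive dimension. Then
the map
$$
u:R^{\oplus p^d}\to F_*R
$$
given by the elements $x_1^{a_1}\cdots x_d^{a_d}$ with $0\leq a_j<p$ is
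injective, and its cokernel is a small Cohen--Macaulay module.
\end{thm}

If $\dim S=0$, then $R$ itself is Cohen--Macaulay. So Theorem \ref{deform}
implies Theorem \ref{B}.

\begin{proof}
We put
$$
B=R[t_1,\dots,t_d]/(t_1^p-x_1,\dots,t_d^p-x_d).
$$
This is a local ring, and it is free over $R$ with basis
$t_1^{a_1}\cdots t_d^{a_d}$, $0\leq a_j<p$. With this basis, $u$ is the finite
ring homomorphism
$$
B\to F_*R,\qquad a\mapsto a^p\ \ (a\in R),\qquad t_j\mapsto x_j.
$$
In particular, $M=\Coker u$ is a finitely generated $B$-module. The sequence
$t_1,\dots,t_d$ is regular on $F_*R$, because it acts there as
$x_1,\dots,x_d$ acts on $R$. We have
$$
B/(t_1,\dots,t_d)=S,\qquad F_*R/(t_1,\dots,t_d)F_*R=F_*S.
$$
The induced map between these is the Frobenius of $S$, which is injective.

By Lemma \ref{lift}, $u$ is injective and $t_1,\dots,t_d$ is an $M$-regular
sequence with quotient $F_*S/S$. This quotient is a small Cohen--Macaulay
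$S$-module by Lemma \ref{isolated}. Therefore, $M\neq0$ and
$$
\depth_RM=\depth_BM=d+\dim S=\dim R,
$$
as required.
\end{proof}

\begin{cor}
Let $R$ be a complete local ring with perfect residue field. If the quotient
of $R$ by some regular sequence is a three-dimensional normal $F$-injective
ring, then $R$ has a small Cohen--Macaulay module.
\end{cor}

\begin{proof}
A three-dimensional complete normal local ring is generalized
Cohen--Macaulay.
\end{proof}

\begin{rem}
In Theorem \ref{deform}, $H^i_\m(u)$ is bijective for $i<\dim R$. So
$F_*K^i(R)\simeq K^i(R)^{\oplus p^d}$ by (\ref{duality}). By (\ref{kunz}) and
(\ref{length}), every associated prime $\q$ of $K^i(R)$ satisfies
$\dim R/\q=d$. Thus, if $d\geq1$ and $S$ is not Cohen--Macaulay, then $R$ is
not generalized Cohen--Macaulay, and Lemma \ref{isolated} does not apply to
$R$ itself.
\end{rem}

\section{The non-free part of the Frobenius push-forward}\label{sec5}

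In this section, the residue field need not be perfect.

\begin{say}\label{splitting}
Let $(R,\m)$ be an $n$-dimensional $F$-finite $F$-pure local domain. An ideal
$I$ is called {\em compatible} if $\varphi(F^e_*I)\subset I$ for every $e>0$
and every $\varphi\in\Hom_R(F^e_*R,R)$. The minimal primes of a compatible
ideal are compatible. There is a largest proper compatible ideal $P$. It is
prime, and is called the {\em splitting prime} (see \cite{ae} and
\cite{schwede}). We write
$$
F_*R\simeq R^{\oplus a}\oplus M,
$$
where $M$ has no nonzero free direct summand. The projection to
$R^{\oplus a}$ induces a surjection $F_*(R/P)\to(R/P)^{\oplus a}$. Comparing
ranks, we obtain
\begin{equation}\label{bound}
a\leq b(P).
\end{equation}
If equality holds, then this surjection is an isomorphism, and $R/P$ is regular
by Kunz's theorem \cite{kunz1}.
\end{say}

\begin{thm}\label{criterion}
In the setting of {\em\ref{splitting}}, assume that $R$ is not
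Cohen--Macaulay. Then the following conditions are equivalent.
\begin{itemize}
\item[(1)] $M$ is a small Cohen--Macaulay module.
\item[(2)] $a=b(P)$, and the non-Cohen--Macaulay locus of $R$ is $V(P)$.
\end{itemize}
\end{thm}

\begin{proof}
Since $R$ is not regular, $M\neq0$ by \cite{kunz1}. By (\ref{duality}), we have
$$
F_*K^i(R)\simeq K^i(R)^{\oplus a}\oplus K^i(M).
$$
By (\ref{length}), it follows that
\begin{equation}\label{key}
\ell_\q(K^i(M))=\bigl(b(\q)-a\bigr)\,\ell_\q(K^i(R))
\end{equation}
for every prime $\q$ and every $i$.

We assume (2) and let $i<n$. If $\q\not\supset P$, then $K^i(R)_\q=0$. If
$\q\supset P$, then $b(\q)\leq b(P)=a$ by (\ref{kunz}). In both cases, the
right hand side of (\ref{key}) is not positive. So $K^i(M)$ has no associated
primes, that is, $K^i(M)=0$. This proves (1).

Conversely, we assume (1). We take any $i<n$ such that $K=K^i(R)\ne0$. Let us
check that $\Ann K$ is compatible. Let $c\in\Ann K$ and
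$\varphi\in\Hom_R(F^e_*R,R)$. Multiplication by $\varphi(F^e_*c)$ on $R$ is the
composition
$$
R\xrightarrow{\ F^e\ }F^e_*R\xrightarrow{\ F^e_*c\ }F^e_*R
\xrightarrow{\ \varphi\ }R.
$$
By (\ref{duality}), the functor $K^i$ sends the middle arrow to multiplication
by $F^e_*c$ on $F^e_*K$, which is zero. Hence $\varphi(F^e_*c)\in\Ann K$.

Let $\q$ be a minimal prime of $\Ann K$. It is compatible, so $\q\subset P$.
Since $K^i(M)=0$ and $\ell_\q(K)\neq0$, (\ref{key}) gives $b(\q)=a$. By
(\ref{kunz}) and (\ref{bound}),
$$
a=b(\q)=p^{\dim(R/\q)_P}\,b(P)\geq b(P)\geq a.
$$
Therefore, $\q=P$ and $a=b(P)$. Thus every nonzero $K^i(R)$ with $i<n$ has
support $V(P)$. There is at least one such $i$, since $R$ is not
Cohen--Macaulay. This proves (2).
\end{proof}

\begin{rem}\label{open}
Let $R$ be a four-dimensional $F$-finite normal $F$-pure complete local domain
whose non-Cohen--Macaulay locus is a curve. Condition (2) of Theorem
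\ref{criterion} fails if $P=\m$ or if $a<b(P)$. In these two cases, $M$ is not
Cohen--Macaulay. Theorem \ref{A} still gives a small Cohen--Macaulay module
when $R$ is the completion at the vertex of a graded ring as in \ref{setup}.
We do not know whether one exists in general.
\end{rem}

\end{document}
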